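\documentclass[a4paper,11pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}

\title[Half-maximal symmetry rank]{Classification of manifolds with positive
second intermediate Ricci curvature and half-maximal symmetry rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in all but finitely many dimensions $n$, that a closed simply connected
$n$-manifold with $\Ric_2>0$ and symmetry rank greater than $\frac n4+1$ is
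homeomorphic to a sphere or homotopy equivalent to a complex projective space.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed simply connected Riemannian $n$-manifold on which a torus $T$
of rank $r$ acts effectively by isometries. If $M$ has positive sectional
curvature, then $r\leq\lfloor\frac{n+1}{2}\rfloor$, and the manifolds attaining
this bound were determined in~\cite{GS}. Wilking showed in~\cite{Wi} that half of
this rank is enough for a homotopy classification: if $n\geq10$ and
$r\geq\frac n4+1$, then $M$ is homeomorphic to $S^n$ or $\HP^{n/4}$, or homotopy
equivalent to $\CP^{n/2}$.

For $1\leq k<n$ one says that $M$ has $\Ric_k>0$ if
$\sum_{i=1}^k\sec(v,e_i)>0$ for all orthonormal tangent vectors
$v,e_1,\dots,e_k$. Thus $\Ric_2>0$ is the first weakening of positive sectional
curvature. It already allows symmetries which the latter forbids. For example,
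$S^3\times S^3$ and $S^7\times S^7$ carry homogeneous metrics with $\Ric_2>0$,
see~\cite{DDGR}, whose maximal tori have rank $3$ and $4$ and act without fixed
points.

The extension of the above theorems to $\Ric_2>0$ was begun by Mouill\'e.
In~\cite{Mo} he obtains a homotopy classification when $r$ is at least about
$\frac{3n}{8}$, in even dimensions under the extra hypothesis $b_2(M)\leq1$. For
even $n$ and $r$ about $\frac n4$ he shows that the Euler characteristic is
positive. In~\cite{KM} the hypothesis on $b_2$ is removed for actions of maximal
rank in dimensions $n\geq8$. For tori of fixed rank there are results on the Euler
characteristic and, if all isotropy groups are connected, on rational cohomology,
see~\cite{KMN} and~\cite{DKK}.

Our main result is the homotopy classification in the range of Wilking's theorem,
with no assumption on Betti numbers, fixed points or isotropy groups.

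\begin{theorem}\label{Thm:main}
Let $M$ be a closed simply connected manifold of dimension $n\geq11$ with
$\Ric_2>0$, and let a torus of rank $r>\frac n4+1$ act effectively and
isometrically on $M$. If $4r=n+5$, assume that $n\geq335$. Then $M$ is
homeomorphic to $S^n$ or homotopy equivalent to $\CP^{n/2}$.
\end{theorem}

Since $\HP^{n/4}$ has symmetry rank $\frac n4+1$, the bound on $r$ is optimal for
this conclusion. It agrees with Wilking's bound unless $4$ divides $n$. We leave
open the case of equality $r=\frac n4+1$, as well as the case $4r=n+5$ in
dimensions below $335$. The same method shows that the fundamental group is cyclic
if $M$ is not assumed to be simply connected (Corollary~\ref{Cor:pi1}). For
$k\geq3$ it shows that a $(k-1)$-connected manifold with $\Ric_k>0$ and
$r\geq\frac n4+k$ is homeomorphic to a sphere (Theorem~\ref{Thm:k}). Such
manifolds were studied in~\cite{KM} for actions of maximal rank.

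The proof is an induction over the maximal fixed point components of elements of
$T$. This scheme, the use of binary codes, and the idea of recognizing a sphere
from its fixed point sets all come from~\cite{Wi}. Three difficulties are
particular to $\Ric_2>0$. Totally geodesic submanifolds are one degree less
connected, the torus need not have a fixed point in even dimensions, and a circle
with a fixed point component of codimension two is not known to determine $M$.

Section~2 collects the tools. In Section~3 we give a topological criterion for a
$T$-manifold to be a homology sphere, and Section~4 explains how it is applied.
Section~5 deals with fixed point components of codimension two. The cases
$4r\geq n+6$ and $4r=n+5$ of Theorem~\ref{Thm:main} are proved in Sections~6
and~7, see Theorems~\ref{Thm:six} and~\ref{Thm:five}. Section~8 contains the two
extensions.

\section{Torus actions and intermediate Ricci curvature}

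All manifolds are smooth and closed, and they are connected unless they arise as
fixed point sets or intersections. Coefficients are integral unless stated
otherwise. We call a manifold \emph{standard} if it has the cohomology ring of a
sphere or of a complex projective space. A simply connected standard manifold of
dimension $n\geq5$ is homeomorphic to $S^n$ or homotopy equivalent to $\CP^{n/2}$.

A map is \emph{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and
surjective on $\pi_c$. A totally geodesic submanifold of dimension greater than
$k$ inherits $\Ric_k>0$, and then has finite fundamental group. The following is
Wilking's connectedness lemma, see~\cite[Theorem~2.1 and Remark~2.4]{Wi} and
also~\cite{Mo}.

\begin{theorem}\label{Thm:conn}
Let $M^n$ have $\Ric_k>0$, and let $N$ and $N'$ be totally geodesic submanifolds
of codimensions $d$ and $d'\leq d$.
\begin{enumerate}[(1)]
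\item The inclusion $N\hookrightarrow M$ is $(n-2d+2-k)$-connected. It is
$(n-2d+3-k)$-connected if $N$ is fixed by a non-trivial isometric circle action.
\item If $c:=n-d-d'+1-k\geq0$, then $N\cap N'$ is non-empty and
$N\cap N'\hookrightarrow N$ is $c$-connected.
\end{enumerate}
\end{theorem}

\begin{lemma}[{\cite[Lemma~2.2]{Wi}}]\label{Lem:per}
Let $N^{n-d}\hookrightarrow M^n$ be an $(n-d-l)$-connected inclusion of oriented
manifolds with $n-d-2l>0$, and let $e\in H^d(M)$ be dual to $N$. Then
multiplication $e\colon H^i(M)\to H^{i+d}(M)$ is surjective for $l\leq i<n-d-l$
and injective for $l<i\leq n-d-l$.
\end{lemma}

Next we state the isotropy rank lemma and the symmetry rank bound of~\cite{Mo}.

\begin{theorem}\label{Thm:rank}
Let a torus of rank $r$ act effectively and isometrically on a manifold $M^n$ with
$\Ric_k>0$. Then there is an orbit of dimension at most $k$. Moreover,
$r\leq\frac{n+1}{2}$ if $k=2$, and $r\leq\frac{n+k}{2}-1$ if $k\geq3$.
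\end{theorem}

We use the following classical facts without further reference,
see~\cite{Bo} and~\cite{Br}. For a torus action we have $\chi(M^T)=\chi(M)$, and
if the odd Betti numbers of $M$ vanish, then so do those of $M^T$. The fixed point
set of a $p$-group on an $\FF_p$-homology sphere is empty or an $\FF_p$-homology
sphere. The same holds for tori acting on integral or rational homology spheres.

Let $T^r$ act effectively on a rational homology $n$-sphere, and let $n_K\geq-1$
be the dimension of the fixed point set of $K\subset T$. Borel's formula reads
\begin{equation}\label{Eqn:Borel}
n-n_T=\sum_K(n_K-n_T),
\end{equation}
where $K$ runs through the subtori of codimension one. The summands are even. At
least $r$ of them are non-zero, since otherwise a circle would lie in all
contributing $K$, and by the same formula its fixed point set would have dimension
$n$. Hence there is an orbit of dimension at most one, and a fixed point if $n$ is
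even. If $n=2r-1$, there are no fixed points and exactly $r$ circle orbits.

Now let $T^r$ act effectively on an orientable manifold $P$. A \emph{maximal
component} is a set $N$ which is maximal under inclusion among the components of
the fixed point sets $P^g$, $g\in T\setminus\{1\}$. It is a $T$-invariant
submanifold of even codimension, totally geodesic for every invariant metric. Let
$K_N$ be the kernel of the $T$-action on $N$. By maximality, $K_N$ acts freely on
the normal spheres of $N$. Therefore $K_N$ is a circle or a finite cyclic group,
and $N$ is a component of $P^g$ for every $g\in K_N\setminus\{1\}$. We write
$r_N\in\{r-1,r\}$ for the rank of $T/K_N$.

\section{Characterization of homology spheres}

No curvature assumption is made in this section. The first statement is a version
of Wilking's argument for recognizing spheres in~\cite{Wi}. We include the proof
since we need the exact inequality.

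\begin{proposition}\label{Prop:sphere}
Let a torus $T$ of rank $\rho\geq2$ act on an orientable manifold $P$. Suppose
that
\begin{enumerate}[(1)]
\item there is an orbit of dimension at most one,
\item for every $g\in T$ of prime order $p$, the set $P^g$ is empty or an
$\FF_p$-homology sphere, and
\item $H_i(P)=0$ for $1\leq i\leq c$, where $2c\geq\dim P-\rho$.
\end{enumerate}
Then $P$ is a homology sphere.
\end{proposition}

\begin{proof}
Let $T'$ be a subtorus of rank $\rho-1$ fixing a point $x$, and let $P_0$ be the
complement of a small open $T'$-invariant ball around $x$. Fix a prime $p$ and
take coefficients in $\FF_p$. Let $G\cong\ZZ_p^{\rho-1}$ be the $p$-torsion
subgroup of $T'$. For every non-trivial subgroup $L\subset G$, the set $P^L$ is a
homology sphere containing $x$, so $P_0^L$ is acyclic. By Mayer--Vietoris the
union $\Sigma$ of these sets is acyclic. Thus
$\widetilde H^*(P_0)\cong H^*(P_0,\Sigma)$.

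The isotropy groups of $T'$ outside $\Sigma$ are finite of order prime to $p$.
Hence $H^*_{T'}(P_0,\Sigma)\cong H^*(P_0/T',\Sigma/T')$ is finite-dimensional.
The principal $T'$-bundle over the Borel construction gives a spectral sequence
\begin{equation*}
H^*_{T'}(P_0,\Sigma)\otimes H^*(T')\Longrightarrow H^*(P_0,\Sigma).
\end{equation*}
Suppose that the left-hand side is non-zero, and let $a\leq b$ be the lowest and
highest degree occurring in $H^*_{T'}(P_0,\Sigma)$. The corners $(a,0)$ and
$(b,\rho-1)$ survive. So $\widetilde H^*(P_0)$ is non-zero in two degrees which
differ by at least $\rho-1$. On the other hand, by~(3) and Poincar\'e duality it
is concentrated between the degrees $c+1$ and $\dim P-c-1$, which differ by at
most $\rho-2$. Consequently $P_0$ is $\FF_p$-acyclic for every $p$.
\end{proof}

The first two conditions can be read off from the maximal components.

\begin{proposition}\label{Prop:max}
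Let a torus $T$ of rank at least $4$ act effectively, but not freely, on an
orientable manifold $P$. Suppose that all maximal components are homology spheres
and that any two of them intersect in a set of positive dimension. Then
conditions (1) and (2) of Proposition~\ref{Prop:sphere} hold.
\end{proposition}

\begin{proof}
Condition~(1) follows from~\eqref{Eqn:Borel}, applied to a maximal component. Let
$N$ and $N'$ be maximal components and let $g'\in K_{N'}$ have prime order $p'$.
Then $N\cap N'$ is a union of components of the $\FF_{p'}$-homology sphere
$N^{g'}$. As it has positive dimension, we get $N\cap N'=N^{g'}$. In particular,
$N\cap N'$ is a rational homology sphere.

Let $g$ have prime order. It suffices to show that $P^g$ lies in a single maximal
component, which is certainly true if $P^g$ is connected.

Suppose first that $\dim P$ is even. Since $N^T\subset N^{g'}\subset N'$ for all
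$N$ and $N'$, every maximal component $N$ satisfies $N^T=P^T$, and this set has at
least two points. Each $N^g$ contains $P^T$ and is either connected or equal to
$P^T$. Their union $P^g$ is therefore connected or equal to $P^T$, and we are
done.

Suppose now that $\dim P$ is odd, so that all homology spheres below have odd
dimension and are connected. Let $Z\subset N$ and $Z'\subset N'$ be components of
$P^g$. Then $Z=N^g$ and $Z'=(N')^g$. Choose points $z\in Z$, $z'\in Z'$ and
$y\in N\cap N'$ whose orbits have dimension at most one. Since the rank of $T$ is
at least $4$, some circle $C$ fixes all three points. The sets $N^C$ and $(N')^C$
are connected, so $z$ and $z'$ lie in one component of $P^C$, hence in one maximal
component $N''$. As $(N'')^g$ is connected, we conclude that $Z=Z'$.
\end{proof}

\section{Strategy of the classification}

Let $M$ and $T$ be as in Theorem~\ref{Thm:main}, and let $N$ be a maximal
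component. We have $4r_N-\dim N\geq4r-n$ unless $N$ has codimension two and $K_N$
is a circle. In that exceptional case the cohomology of $M$ is two-periodic, and
the task is to bound $b_2(M)$. Otherwise we show by induction that \emph{all}
maximal components are standard, and apply Section~3 to $M$ or to a circle bundle
over $M$. For condition~(3) of Proposition~\ref{Prop:sphere} we need one maximal
component of small codimension, which is found as follows.

Let a subtorus $T'$ of rank $\rho$ fix $x\in M$. Decompose $T_xM$ into
$\ell=\lfloor\frac n2\rfloor$ invariant planes and at most one line. To an element
of $T'$ of order at most two we assign the vector in $\FF_2^\ell$ whose support
consists of the planes on which it acts by $-1$. These vectors form a linear code
of dimension $\rho$, the \emph{code of $T'$ at $x$}. A word of weight $w>0$ gives
a fixed point component of codimension $2w$, and thus a maximal component of
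codimension at most $2w$.

We call $s:=\ell-\rho$ the redundancy. The code is the kernel of an
$s\times\ell$ check matrix. Its minimal weight $w$ satisfies the Griesmer and
Hamming bounds
\begin{equation}\label{Eqn:codes}
\sum_{i=0}^{\rho-1}\Bigl\lceil\frac{w}{2^i}\Bigr\rceil\leq\ell,\qquad\qquad
\sum_{i=0}^{t}\binom{\ell}{i}\leq2^s\quad\text{if } 2t<w,
\end{equation}
see~\cite{MS}.

\begin{lemma}\label{Lem:code}
If $\rho\geq\max\{3,s+2\}$, then $8w\leq5s+8$ or $(w,s)=(2,1)$.
\end{lemma}

\begin{proof}
Put $u=w-1$. The Griesmer bound gives
$s\geq u+\lfloor\frac u2\rfloor+\lfloor\frac u4\rfloor\geq\frac{7u-5}{4}$. This
implies $5s\geq8u$ for $u\geq9$. Inspecting $u\leq8$, we see that $5s<8u$ is only
possible if $(w,s)$ is $(2,1)$, $(3,3)$, $(4,4)$ or $(8,11)$. Now
$\ell\geq2s+2$, so $(3,3)$ violates the Hamming bound. After deleting one
coordinate, so do $(4,4)$ and $(8,11)$, because $1+9>2^3$ and
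$\sum_{i\leq3}\binom{23}{i}=2^{11}>2^{10}$.
\end{proof}

\section{Fixed point components of codimension two}

In this section $M$ is simply connected of dimension $n\geq5$ and has
$\Ric_2>0$. We assume that a circle $S$ acts isometrically on $M$ with a fixed
point component $F$ of codimension two. The proof of the next lemma uses a Killing
field in the same way as the proof of the second claim in
Theorem~\ref{Thm:conn}(1).

\begin{lemma}\label{Lem:Frankel}
Every component $Z\neq F$ of $M^S$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,L]\to M$ be a shortest unit speed geodesic from $F$ to $Z$.
The Killing field of $S$ restricts to a non-trivial normal Jacobi field $X$ along
$\gamma$. It vanishes at both ends and, since $\gamma$ is minimizing, nowhere
else. Thus $X=hE$, where $E$ is a smooth unit field and $h$ has simple zeros at
the ends. At the ends $E$ is normal to $F$ and $Z$, respectively, and $X''=0$
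shows that $E'=0$ there.

Given a unit vector in $T_{\gamma(L)}Z$, extend it to a field $V$ along $\gamma$
by solving $V'=aE$ with $a=-\langle V,E'\rangle$. This extension preserves inner
products, and $V$ is perpendicular to $\gamma'$ and $E$. Hence $V(0)$ is tangent
to $F$. Since $a$ vanishes at the ends, there is a smooth function $\varphi$ with
$\varphi'=-2a/h$. We have $\langle V',X\rangle=-\langle V,X'\rangle=ah$, so
integration by parts gives for the index form
\begin{equation*}
I(V,\varphi X)=\int_0^L2\varphi'ah\,dt,\qquad
I(\varphi X,\varphi X)=\int_0^L(\varphi'h)^2\,dt.
\end{equation*}
The field $W=V+\varphi X$ is tangent to $F$ and $Z$ at the ends, and therefore
\begin{equation*}
0\leq I(W,W)=-\int_0^L\bigl(\sec(\gamma',V)+3a^2\bigr)\,dt.
\end{equation*}
If $\dim Z\geq2$, the sum over two orthonormal fields $V$ contradicts $\Ric_2>0$.
\end{proof}

The cohomological statements in the following proposition are due to
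Mouill\'e~\cite{Mo}.

\begin{proposition}\label{Prop:two}
If $n$ is odd, then $M$ is a homology sphere. If $n$ is even and $b=b_2(M)$, then
$\chi(M)$ and $\chi(F)$ are positive, $M^S\setminus F$ consists of exactly $b$
points, and $M$ is standard if $b\leq1$.
\end{proposition}

\begin{proof}
The inclusion of $F$ is $(n-3)$-connected. By Lemma~\ref{Lem:per} there is
$e\in H^2(M)$ such that $e\colon H^i(M)\to H^{i+2}(M)$ is surjective for
$1\leq i\leq n-4$ and injective for $2\leq i\leq n-3$. As $H^1(M)=H^{n-1}(M)=0$,
the claim for odd $n$ follows.

For $n=2m$ the odd cohomology vanishes and
$H^2(M)\cong\dots\cong H^{n-2}(M)\cong\ZZ^b$. If $b=0$, then $M$ is a homology
sphere. If $b=1$, then $e$ is a generator because $eH^2(M)=H^4(M)$, and
Poincar\'e duality shows that $M$ is standard. Finally, $\chi(M)=2+(m-1)b$ and
$\chi(F)=2+(m-2)b$. The other components of $M^S$ have even dimension, so they are
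points by Lemma~\ref{Lem:Frankel}, and there are $\chi(M)-\chi(F)=b$ of them.
\end{proof}

\section{The case $4r\geq n+6$}

For the sake of the induction we include low dimensions.

\begin{theorem}\label{Thm:six}
Let $M^n$ be simply connected with $\Ric_2>0$, and let $T^r$ act effectively and
isometrically with $4r\geq n+6$. Assume that $(n,r)\neq(9,4)$, and that $T$ has a
fixed point if $(n,r)$ is $(6,3)$ or $(10,4)$. Then $M$ is standard.
\end{theorem}

Theorem~\ref{Thm:rank} forces $n\geq5$ and $r\geq3$. We assume that
Theorem~\ref{Thm:six} holds in dimensions below $n$ and distinguish two cases.

\subsection{Some circle has a fixed point component of codimension two}

Let $S\subset T$ be such a circle and $F$ such a component. By
Proposition~\ref{Prop:two} we may assume that $n=2m$ and $b=b_2(M)\geq1$, and we
must show that $b=1$. Let $x$ be one of the $b$ isolated fixed points of $S$. It
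is fixed by $T$. The weights $a_1,\dots,a_m$ of $T$ at $x$ are all non-zero and
span a space of dimension $r\leq m$.

Suppose that $r<m$, which implies $r\geq4$. We may assume that $a_1,\dots,a_r$ are
independent and that $a_m$ is not in the span of $a_2,\dots,a_r$. Let $C$ be the
circle on which $a_2,\dots,a_r$ are trivial, and let $N$ be the component of $M^C$
through $x$. Then $2r-2\leq\dim N\leq n-4$, and a quotient of $T$ of rank $r-1$
acts effectively on $N$ with a fixed point. Since $2\dim N-n+1\geq4r-n-3\geq3$,
the inclusion of $N$ is $3$-connected. By induction $N$ is standard, so $b=1$.

If $r=m\geq4$, the induction hypothesis applies to $F$, because $\chi(F)>0$ and a
torus of rank $m-1$ acts effectively on $F$. Again $b=1$.

Finally, let $r=m=3$. There are three $4$-dimensional fixed point components
$F_1,F_2,F_3$ of circles through $x$. Their inclusions are $3$-connected, so they
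are simply connected with $\chi(F_i)=2+b$. By Theorem~\ref{Thm:conn}(2), the
surfaces $F_i\cap F$ and $F_i\cap F_j$ are non-empty and connected. From
$\chi(F_i\cap F)\leq2$ we see that each $F_i$ contains all $b$ isolated fixed
points of $S$. Suppose that there is a second one, $x'$. Then $F_1\cap F_2$ and
$F_1\cap F_3$ are $2$-spheres whose only $S$-fixed points are $x$ and $x'$. Their
images form a boundary circle of the surface $F_1/T$, and the image of $F_1\cap F$
lies in a different boundary circle. But the orbit space of an effective
$T^2$-action on a simply connected $4$-manifold is a disc, see~\cite{OR}. Hence
$b=1$.

\subsection{No circle has a fixed point component of codimension two}

In this case $r\geq4$. Indeed, if $(n,r)=(6,3)$, the three weights at a fixed
point are independent, which produces such a circle. If $(n,r)=(5,3)$, some circle
has a fixed point by Theorem~\ref{Thm:rank}. The component through this point must
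be one-dimensional, so it is fixed by a $2$-torus with two independent weights,
and again we find such a circle.

\smallskip
\emph{Step 1: The maximal components are large.} Maximal components exist by
Theorem~\ref{Thm:rank}. Let $N$ be one of them. Either $K_N$ is finite or $N$ has
codimension at least $4$, so $4r_N\geq\dim N+6$. Since $\dim N\geq r_N\geq3$,
Theorem~\ref{Thm:rank} applies to $N$ and gives $\dim N\geq2r_N-1$. Taking parity
into account, we obtain
\begin{equation*}
2\dim N-n\geq
\begin{cases}
1&\text{if $K_N$ is a circle and $n$ is odd},\\
2&\text{if $K_N$ is a circle and $n$ is even},\\
4&\text{if $K_N$ is finite}.
\end{cases}
\end{equation*}
By Theorem~\ref{Thm:conn}, any two maximal components intersect in a set of
positive dimension. Each $N$ is simply connected, and $H^2(M)\to H^2(N)$ is an
isomorphism if $n$ is even.

\smallskip
\emph{Step 2: The maximal components are standard.} This follows by induction
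unless $(\dim N,r_N)$ is $(6,3)$, $(9,4)$ or $(10,4)$. In these exceptional cases
$4r\geq n+6$ implies that $K_N$ is a circle, that $N$ has codimension $4$, and
that $(n,r)$ is $(10,4)$, $(13,5)$ or $(14,5)$, respectively.

Let $(n,r)=(13,5)$ and let $N$ be exceptional. By Theorem~\ref{Thm:rank}, either a
$4$-torus has a fixed point, or a $3$-torus fixes a $2$-dimensional orbit.
Omitting a trivial plane in the second case, we get a code of redundancy $2$ and
length $6$ or $5$. Its check matrix has a zero column or two different pairs of
equal columns. Hence there is a maximal component $N'\neq N$ of codimension at
most $4$. The inclusion of $Z=N\cap N'$ into $N$ is $4$-connected, and $\dim Z$ is
$5$ or $7$. If some circle in $T/K_N$ has a fixed point component of codimension
two in $N$, then $N$ is standard by Proposition~\ref{Prop:two}. If not, the kernel
of $T/K_N$ on $Z$ is finite for $\dim Z=7$ and at most one-dimensional for
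$\dim Z=5$. By induction $Z$ is a homology sphere. So the $9$-manifold $N$ is
$4$-connected, hence standard.

Next we show that $T$ has a fixed point if $(n,r)=(14,5)$. Suppose not. Then every
$T$-invariant submanifold has Euler characteristic zero, so all maximal components
are exceptional. Consider a point fixed by a $3$-torus. Each invariant plane at
this point is fixed by a circle, so there are two different maximal components $N$
and $N'$. The inclusion of $Z=N\cap N'$ into $N$ is $5$-connected. Since
$\chi(N)=0$, Proposition~\ref{Prop:two} excludes $\dim Z=8$. Thus $\dim Z=6$,
$b_i(N)=b_i(Z)$ for $i\leq4$, and $b_5(N)=0$. Poincar\'e duality yields
$\chi(N)=2\chi(Z)-2$, a contradiction.

For $(n,r)=(10,4)$ and $(14,5)$ we now know that some maximal component $N_0$
contains a fixed point of $T$. By induction $N_0$ is standard. If $N$ is
exceptional, then $N\cap N_0$ is a non-empty union of fixed point components of
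the circle $K_N$ in $N_0$. Its odd Betti numbers vanish, so it contains a fixed
point of $T$. By induction $N$ is standard as well.

\smallskip
\emph{Step 3: There is a maximal component whose inclusion is $c$-connected with
$2c\geq n-r$.} By Step~2, $T$ has a fixed point if $n$ is even, and a subtorus of
rank $r-1$ has one if $n$ is odd. The corresponding code has redundancy
$s=\lceil\frac n2\rceil-r$. From $n\geq2r+2s-1$ and $4r\geq n+6$ we get
\begin{equation*}
r\geq s+3\qquad\text{and}\qquad n+r\geq5s+8.
\end{equation*}
Lemma~\ref{Lem:code} therefore gives $8w\leq n+r$, unless $(w,s)=(2,1)$ and
$n+r<16$. In the first case we take a maximal component of codimension at most
$2w$ and $c=n-4w$. The second case only occurs for $(n,r)=(10,4)$, where the
inclusion of any maximal component is $3$-connected by Step~1, and we take $c=3$.
In both cases $c$ is smaller than the dimension of the component.

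\smallskip
\emph{Step 4: Conclusion.} If $n$ is odd or $H^2(M)=0$, all maximal components are
homology spheres. By Step~3 and Propositions~\ref{Prop:max} and~\ref{Prop:sphere},
so is $M$.

Otherwise $H^2(M)\cong\ZZ$, and every maximal component is a cohomology complex
projective space whose second cohomology is restricted from $M$. Let
$\pi\colon P\to M$ be the principal circle bundle whose Euler class generates
$H^2(M)$. Since $M$ is simply connected, the action of $T$ lifts to $P$,
see~\cite{HY}, and we obtain an effective action of $T\times S^1$. If $N$ is a
maximal component of $M$, then $K_N$ acts on the fibers over $N$ through a single
character. Thus $\pi^{-1}(N)$ is a fixed point component of a non-trivial element
of $T\times S^1$. Conversely, any such component projects into a maximal component
of $M$, because $S^1$ acts freely. So the maximal components of $P$ are the sets
$\pi^{-1}(N)$. They are homology spheres by the Gysin sequence, and by Step~3 we
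have $H_i(P)=0$ for $1\leq i\leq c$, where $2c\geq(n+1)-(r+1)$. Hence $P$ is a
homology sphere by Propositions~\ref{Prop:max} and~\ref{Prop:sphere}. The Gysin
sequence now shows that $M$ is standard. This proves Theorem~\ref{Thm:six}.\qed

\section{The case $4r=n+5$}

Here a maximal component may have less than half the dimension of $M$, and the
statement is false for $n=7$, as the Aloff--Wallach spaces show. Instead of an
induction we will determine the configuration of the maximal components in a
counterexample.

\begin{theorem}\label{Thm:five}
Let $M$ be simply connected of dimension $n=4q+3$ with $\Ric_2>0$, where
$q\geq83$. If a torus $T$ of rank $q+2$ acts effectively and isometrically on $M$,
then $M$ is a homology sphere.
\end{theorem}

Throughout this section we assume that $M$ is a counterexample. We call a maximal
component $N$ \emph{large} if it has codimension $4$ and $K_N$ is a circle, and
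\emph{small} if $\dim N=2q+1$. By Theorem~\ref{Thm:rank} every maximal component
has dimension at least $2q+1$, and the kernel of a small one is a circle.

\subsection{Large and small components}

\begin{lemma}\label{Lem:types}
The manifold $M$ is not $3$-connected, and every maximal component is large or
small. The normal spaces of different large components at a common point are
orthogonal.
\end{lemma}

\begin{proof}
By Proposition~\ref{Prop:two}, no circle has a fixed point component of
codimension two. Let $N$ be a maximal component which is neither large nor small.
Its codimension is at most $2q$, so its inclusion is $3$-connected. Moreover,
$4r_N\geq\dim N+7$. By Theorem~\ref{Thm:six}, every such $N$ is a homology sphere.

We claim that a large component exists. By Theorem~\ref{Thm:rank} there is a
subtorus of rank $q$ which fixes a point and acts non-trivially on at most $2q$
planes there. (If the orbit has dimension at most one, pass to the kernel of a
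weight.) This gives a code of length $2q$ and redundancy $q$. Put
$t=\lfloor\frac{q+1}{4}\rfloor\geq21$, so that $4t-1\leq q\leq4t+2$. The usual
entropy estimate, see~\cite[Chapter~10, Lemma~7]{MS}, gives
$\binom{8t}{t}\geq(8^8/7^7)^t/\sqrt{7t}$. Hence
\begin{equation*}
\binom{2q}{t}\geq\frac12\binom{8t}{t}\geq\frac{20^t}{2\sqrt{7t}}
>4\cdot16^t\geq2^q.
\end{equation*}
By~\eqref{Eqn:codes} the minimal weight is at most $2t$, so there is a maximal
component of codimension at most $q+1$. Its inclusion is $(2q+1)$-connected. As
$M$ is not a homology sphere, neither is this component, and so it is large.

The inclusion of a large component is $(n-7)$-connected. By Lemma~\ref{Lem:per}
there is $e\in H^4(M)$ such that $e\colon H^i(M)\to H^{i+4}(M)$ is surjective for
$3\leq i\leq n-8$ and injective for $4\leq i\leq n-7$. Suppose that $M$ is
$3$-connected. Surjectivity gives $H_4(M)\cong H^{n-4}(M)=0$, so $e=0$.
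Injectivity then shows that $M$ is a homology sphere, a contradiction. In view of
the first paragraph, this also shows that all maximal components are large or
small.

Finally, let $F\neq F'$ be large components through a point. If $F\cap F'$ had
codimension two in $F$ there, then $F$, and hence $M$, would be a homology sphere
by Proposition~\ref{Prop:two}. So $K_{F'}$ acts trivially on the normal space of
$F$, which is the last claim.
\end{proof}

\begin{lemma}\label{Lem:config}
The torus $T$ has a circle orbit and no fixed point. There are exactly $q+1$ large
components, and every circle orbit lies in exactly $q$ of them.
\end{lemma}

\begin{proof}
Let $x$ be a point whose isotropy group has rank $\rho$. Choose $\rho$ independent
weights at $x$, and let $C_i$ be the circle on which all but the $i$-th are
trivial. The kernel of the component of $M^{C_i}$ through $x$ has identity
component $C_i$. Since all kernels $K_N$ are circles, this component is maximal.
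So $x$ lies in at least $\rho$ maximal components. By Lemma~\ref{Lem:types}, at
most $q$ of them are large.

There is a point with $\rho\geq q$. It lies in a small component, or else in a
$3$-dimensional intersection of $q$ large ones. Both are rational homology
spheres: the second has finite fundamental group, and for the first we apply
Theorem~\ref{Thm:six} to the universal cover. Hence there is an orbit of dimension
at most one. Any such orbit has $\rho\geq q+1$ and so lies in a small component.
By~\eqref{Eqn:Borel}, a small component contains no fixed point and exactly $q+1$
circle orbits.

Now let $x$ lie on a circle orbit, and consider the code of the identity component
of $T_x$. It has length $2q+1$ and redundancy $q$. As each $K_N$ is a circle
acting freely on the normal spheres, the minimal supports of non-zero words
correspond to the normal spaces of the maximal components through $x$. They have
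size $2$ or $q+1$, and those of size $2$ are disjoint. So the check matrix has no
zero column, no column occurs three times, and any $q$ distinct columns are
independent. Over $\FF_2$ this leaves room for at most $q+1$ distinct columns,
namely a basis and its sum. Thus $q$ columns occur twice and one occurs once. This
means that $x$ lies in exactly $q$ large components, and that each of them meets
each small component $N$ through $x$ in codimension two in $N$.

Fix a small component $N$. By Theorem~\ref{Thm:conn}(2) it meets every large
component $F$. Then $N\cap F=N^{K_F}$ is a rational homology sphere. It contains a
circle orbit, so it has dimension $2q-1$, and a torus of rank $q$ acts effectively
on it. Hence it contains exactly $q$ circle orbits. Counting pairs of a circle
orbit of $N$ and a large component containing it, we find $q+1$ large components.
\end{proof}

\subsection{A seven-dimensional submanifold}

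Choose $x$ on a circle orbit, and number the large components
$F_1,\dots,F_{q+1}$ so that $x\in F_1\cap\dots\cap F_q$. Let $Y_j$ be the
component of $F_1\cap\dots\cap F_j$ through $x$, and put $Y=Y_{q-1}$. Each $Y_j$
has codimension $4$ in $Y_{j-1}$ and is fixed by a circle. Therefore $\dim Y=7$,
and $Y\hookrightarrow M$ is $4$-connected. By Lemma~\ref{Lem:types}, $Y$ is simply
connected but not $3$-connected.

The words of the code at $x$ which vanish on the three planes tangent to $Y$ are
spanned by the $q-1$ words belonging to $F_1,\dots,F_{q-1}$. So the kernel of $T$
on $Y$ has dimension $q-1$, and a quotient $T_Y$ of rank $3$ acts effectively on
$Y$.

Put $A=Y\cap F_q$ and $B=Y\cap F_{q+1}$. By Theorem~\ref{Thm:conn}(2), applied
first in $M$ and then in the $11$-manifold $Y_{q-2}$, the sets $Y_{q-2}\cap F_q$
and $Y_{q-2}\cap F_{q+1}$ are non-empty and connected, of dimension $7$. Applying
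it once more in $Y_{q-2}$, we see that the inclusions of $A$ and $B$ into $Y$ are
$2$-connected. Hence $A$ and $B$ are simply connected $3$-manifolds, and $Y$ is
$2$-connected. By Lemma~\ref{Lem:config}, every circle orbit of $Y$ lies in
exactly one of $A$ and $B$.

We call the maximal components of the $T_Y$-action on $Y$ \emph{edges}. An edge
has dimension $3$ or $5$. A $5$-dimensional edge would make $Y$ $3$-connected, by
Proposition~\ref{Prop:two} if its kernel is a circle, and by
Theorems~\ref{Thm:conn} and~\ref{Thm:six} otherwise. So every edge $E$ is
$3$-dimensional, and $K_E$ is a circle. Since $E$ has finite fundamental group and
an effective $T^2$-action, it is a lens space with exactly two circle orbits. In
particular, $A$ and $B$ are edges, and $Y$ has exactly four circle orbits.

\begin{lemma}\label{Lem:edges}
Any two circle orbits of $Y$ lie on a common edge, and every edge is a
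$3$-sphere.
\end{lemma}

\begin{proof}
Let $\Lambda\cong\ZZ^3$ be the character lattice of $T_Y$. To a circle orbit we
assign the character, unique up to sign, whose kernel is its isotropy group. For
an edge $E$, let $\Lambda_E$ be the direct summand of rank two consisting of the
characters trivial on $K_E$. The characters of the two circle orbits of $E$ are
primitive and generate a subgroup of index $|\pi_1(E)|$ in $\Lambda_E$.

The three weights at a circle orbit are pairwise independent, because there is no
$5$-dimensional edge. So the orbit lies on three edges with different lattices
$\Lambda_E$. These edges lead to three different circle orbits, which proves the
first claim.

Let $u_1,u_2$ be the characters of the circle orbits in $A$. They form a basis of
$\Lambda_A$, which we extend to a basis $u_1,u_2,u_3$ of $\Lambda$. Let
$v=\alpha_1u_1+\alpha_2u_2+\alpha_3u_3$ be the character of a circle orbit in $B$,
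and let $E$ be the edge joining it to the orbit of $u_1$. The weight tangent to
$E$ at the latter orbit generates $\Lambda_E/\ZZ u_1$, so
$\alpha_2u_2+\alpha_3u_3$ is an integral multiple of it. Its $u_3$-coordinate is
$\pm1$, since $K_A$ acts freely on the normal spheres of $A$. Hence $\alpha_3$
divides $\alpha_2$. In the same way $\alpha_3$ divides $\alpha_1$. As $v$ is
primitive, $\alpha_3=\pm1$. Thus $\ZZ u_i+\ZZ v$ is a direct summand of $\Lambda$
for $i=1,2$, and the four edges between $A$ and $B$ are simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:five}]
Let $g\in T_Y\setminus\{1\}$. Every component of $Y^g$ lies in an edge, and so it
is an edge or a circle orbit. If $g$ fixes two circle orbits pointwise, then it
fixes the edge $E$ joining them, because their characters generate $\Lambda_E$.
Hence $Y^g$ is empty, a circle or a $3$-sphere. Proposition~\ref{Prop:sphere},
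with $\rho=3$ and $c=2$, shows that $Y$ is a homology sphere. This is a
contradiction, since $Y$ is not $3$-connected.
\end{proof}

Theorems~\ref{Thm:six} and~\ref{Thm:five} together prove Theorem~\ref{Thm:main}.

\section{Fundamental groups and the case $k\geq3$}

\begin{corollary}\label{Cor:pi1}
Let $M$ satisfy all hypotheses of Theorem~\ref{Thm:main} except simple
connectivity. Then $\pi_1(M)$ is cyclic, and it has order at most two if $n$ is
even.
\end{corollary}

\begin{proof}
The group $\Gamma=\pi_1(M)$ is finite. A torus $T$ of rank $r$ acts effectively
and isometrically on the universal cover $\widetilde M$ and commutes with
$\Gamma$. So $\widetilde M$ is standard. If $n$ is even, Lefschetz's theorem shows
that $\Gamma$ acts faithfully on $H^*(\widetilde M)$, and hence $|\Gamma|\leq2$.

If $n$ is odd, then $n+1<4r$, so some summand in~\eqref{Eqn:Borel} satisfies
$n_K-n_T=2$. The group $\Gamma$ acts freely on $\widetilde M^K$ and on
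$\widetilde M^T$. These are odd-dimensional homology spheres, the second one
possibly empty. Thus the cohomological period of $\Gamma$ divides $n_K+1$ and
$n_T+1$, and so it divides $2$. Therefore $H^2(\Gamma;\ZZ)$ is cyclic of order
$|\Gamma|$. As this group is dual to the abelianization of $\Gamma$, the claim
follows.
\end{proof}

\begin{theorem}\label{Thm:k}
Let $k\geq3$ and let $M^n$ be $(k-1)$-connected with $\Ric_k>0$. If a torus of
rank $r\geq\frac n4+k$ acts effectively and isometrically on $M$, then $M$ is
homeomorphic to $S^n$.
\end{theorem}

\begin{proof}
We argue by induction on $n$. Theorem~\ref{Thm:rank} gives $n\geq2k+4$, so
$r\geq k+3$. Suppose that a circle has a fixed point component of codimension two.
Then Lemma~\ref{Lem:per} applies with $l=k-1$ and $e\in H^2(M)=0$. It yields
$H^i(M)=0$ for $k\leq i\leq n-k-1$, and $M$ is a homology sphere by Poincar\'e
duality, as in~\cite{KM}.

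Otherwise every maximal component $N$ satisfies $r_N\geq\frac14\dim N+k$. Since
$\dim N\geq r-1>k$, Theorem~\ref{Thm:rank} gives $\dim N\geq2r-k\geq\frac n2+k$.
By Theorem~\ref{Thm:conn}, any two maximal components intersect in a set of
positive dimension, and each of them is $(k-1)$-connected. By induction they are
homology spheres.

As in Step~3 of Section~6 we obtain a code of redundancy
$s=\lceil\frac n2\rceil-r$. Now $r\geq s+2k$, so Lemma~\ref{Lem:code} gives
\begin{equation*}
8w\leq5s+11\leq3r+2s+3-2k\leq n+r+4-2k.
\end{equation*}
Hence the inclusion of some maximal component is $c$-connected, where
$c=n-4w+2-k$ satisfies $2c\geq n-r$. Propositions~\ref{Prop:max}
and~\ref{Prop:sphere} finish the proof.
\end{proof}

\end{document}
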